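\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Leave-one-out prediction intervals for convex regression estimators: bounded error implies stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
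Prediction intervals built from leave-one-out residuals have the correct coverage, conditional on the training sample, if the estimator has bounded error and is stable under deletion of an observation. With many variables, stability is usually either assumed or derived from strong convexity. We show that for convex estimators it follows from bounded error alone. The loss need not be smooth, the penalty is an arbitrary convex function, and the estimator may interpolate the data. The result holds for large classes of non-Gaussian designs whose dimension is at most proportional to sample size, and for Gaussian designs of any dimension. The errors must have a positive density, but they may be heteroskedastic and need not have moments. Thus the leave-one-out interval can fail only when the estimation error diverges. Under a second moment condition we also prove a dichotomy: the norm of the estimation error either diverges or concentrates at a non-random value. Examples include quantile regression, the LASSO without sparsity, and basis pursuit. The proof combines a bijection between subsamples and residual sign patterns with isoperimetry on the discrete cube.
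\end{abstract}

\section{Introduction}

A forecast from a regression with many variables should come with a statement about its likely error. \citet{SL16} proposed to read this error off the leave-one-out residuals. They showed that the resulting interval asymptotically attains its nominal level, conditional on the training sample, even if the number $p$ of variables is of the order of the sample size $n$. Their theorem rests on high-level assumptions about the estimator. The main ones are that the norm of the estimation error converges to a constant and that the estimator is \emph{stable}, meaning that deleting one observation hardly changes it. They verified these assumptions for least squares and asked which other estimators satisfy them.

Later work has put stability at the center of the subject. Together with a bounded prediction error, it gives conditional validity for general algorithms \citep{SL23,ALS23}; see also \citet{Barber21} and \citet{Liang25}. Without further assumptions, conditional coverage can fail even for the jackknife+ and for full conformal prediction \citep{Bian23}, and stability cannot be tested with useful power in a black-box fashion \citep{Kim23}. So it has to be proved.

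The standard proof uses strong convexity \citep{Bousquet02}. When $p$ is proportional to $n$, a ridge term or a strongly convex penalty is assumed in the leave-one-out analyses of \citet{ElKaroui18} and \citet{Zou24} and, most recently, of \citet{Bellec26}, \citet{Lin26} and \citet{Louart26}. Results without this assumption use special structure. \citet{Patil21} treat ridgeless least squares through explicit formulae. For Gaussian designs, \citet{Thram18} find the limiting error of convex estimators under conditions on a limiting scalar problem, and the LASSO and unregularized robust estimators are studied in detail by \citet{Celentano23} and \citet{BK23}. \citet{Han23} carry the Gaussian limits of several estimators, the LASSO among them, over to designs with independent entries. We are not aware of a general stability theorem for objectives without curvature, such as linear programs. Indeed, the LASSO is known not to be uniformly stable \citep{Xu12}.

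We answer the question of Steinberger and Leeb for convex estimators. Under conditions on the data distribution and on the growth of the loss, every such estimator is stable as soon as its error is bounded in probability. No condition other than convexity is placed on the penalty.

\subsection{Convex estimators and their leave-one-out interval}

Let $(y_i,x_i)$, $i=0,1,2,\dots$, be i.i.d.\ in $\R\times\R^p$. The training sample is $Y=(y_1,\dots,y_n)'$, $X=[x_1,\dots,x_n]'$, and $y_0$ is to be predicted from $x_0$. Given a convex loss $\rho$ and a convex, lower semicontinuous penalty $R:\R^p\to[0,\infty]$, we consider an estimator $\hat\beta$ that solves
\begin{equation}\label{eq:pen}
\min_{d\in\R^p}\ \sum_{i=1}^n\rho(y_i-x_i'd)+R(d),
\end{equation}
or one that solves the interpolation problem
\begin{equation}\label{eq:int}
\min_{d\in\R^p}\ \{R(d): x_i'd=y_i \text{ for } i=1,\dots,n\}.
\end{equation}
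The penalty may vanish identically, and it may encode a constraint. If there are several solutions we take the one of smallest Euclidean norm. If the minimum is infinite or not attained we put $\hat\beta=0$.

Let $\hat\beta_{(i)}$ solve the same problem without observation $i$, and let $\tilde q_\alpha$ be an empirical $\alpha$-quantile of the residuals $\tilde u_i=y_i-x_i'\hat\beta_{(i)}$, $i=1,\dots,n$. The leave-one-out interval is
\begin{equation}\label{eq:PI}
PI_\alpha=\big[x_0'\hat\beta+\tilde q_{\alpha/2},\ x_0'\hat\beta+\tilde q_{1-\alpha/2}\big].
\end{equation}
We call it conditionally valid if
\begin{equation}\label{eq:honest}
\E\Big[\sup_{0<\alpha<1}\big|\P(y_0\in PI_\alpha\mid Y,X)-(1-\alpha)\big|\Big]\xrightarrow[n\to\infty]{}0 .
\end{equation}

Section~\ref{sec:main} contains the assumptions, the main theorem and the idea of its proof. Section~\ref{sec:bounded} shows that boundedness of the error cannot be dispensed with, and verifies it in examples. Section~\ref{sec:conclusion} lists open questions. The proofs are in the appendix.

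\section{Main results}\label{sec:main}

Write
\[
y_i=\beta'x_i+\sigma u_i,\qquad x_i=\Sigma^{1/2}z_i,\qquad \E[z_0z_0']=I_p,
\]
where $\beta\in\R^p$, $\sigma>0$ and $\Sigma$ is positive definite, and put $Z=[z_1,\dots,z_n]'$. The dimension, the parameters, the law of $(z_0,u_0)$, the loss and the penalty may all depend on $n$. The constant $K\ge1$ and the functions $\underline g$ and $\overline g$ below may not. By $\|\cdot\|$ we mean the Euclidean norm of a vector and the operator norm of a matrix.

\begin{enumerate}[label=\textbf{(C\arabic*)},ref=(C\arabic*)]
\item\label{c:err} Given $z_0=z$, the error $u_0$ has a density $g(\cdot|z)$ with
\[
\underline g(t)\le g(t|z)\le\overline g(t)\le K\qquad\text{for all $t$ and $z$,}
\]
where $\underline g$ is continuous and positive and $\overline g$ is integrable.

\item\label{c:des} The design is of one of the following three types.
\begin{enumerate}[label=(\alph*)]
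\item We have $p\le Kn$ and $z_i=l_i(v_{i1},\dots,v_{ip})'$. The $v_{ij}$ are i.i.d.\ with mean zero, unit variance and finite fourth moment. The $l_i$ are independent of them, with $\E[l_0^2]=1$ and $|l_0|\ge1/K$. The laws of $l_0$ and $v_{01}$ do not depend on $n$.
\item The design is as in (a) with standard normal $v_{ij}$, but $p$ is arbitrary.
\item We have $p\le Kn$, and the projection of $z_0$ onto some subspace of codimension at most one has a Lebesgue density bounded by $K^p$. The variables $(d'z_0)^2$, for $\|d\|=1$ and $n\ge1$, are uniformly integrable, and $\|Z\|=O_\P(\sqrt n)$.
\end{enumerate}

\item\label{c:est} The loss satisfies $\rho(0)=0<\rho(\sigma)$ and
\[
K^{-1}\min(|t|,t^2)\le\rho(\sigma t)/\rho(\sigma)\le K(1+t^2)\qquad\text{for all }t .
\]
With probability tending to one, the minima defining $\hat\beta$ and $\hat\beta_{(1)}$ are finite and attained.
\end{enumerate}

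For problem \eqref{eq:int} only the second sentence of \ref{c:est} is relevant. We say that the model has \emph{light tails} if $\int t^2\overline g(t)\,dt<\infty$ and, in cases (a) and (b), $l_0$ is bounded. The standardized estimation errors are
\[
\hat b=\Sigma^{1/2}(\hat\beta-\beta)/\sigma,\qquad \hat b_{(i)}=\Sigma^{1/2}(\hat\beta_{(i)}-\beta)/\sigma .
\]

\begin{theorem}\label{thm:main}
Suppose that \ref{c:err}--\ref{c:est} hold, and let $B<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{t:stab} For every $\eps>0$,
\[
\P\Big(\min(\|\hat b\|,\|\hat b_{(1)}\|)\le B,\ \ \|\hat b-\hat b_{(1)}\|>\eps\Big)\xrightarrow[n\to\infty]{}0 .
\]
\item\label{t:cov} The interval \eqref{eq:PI} satisfies
\[
\E\Big[\one\{\|\hat b\|\le B\}\sup_{0<\alpha<1}\big|\P(y_0\in PI_\alpha\mid Y,X)-(1-\alpha)\big|\Big]\xrightarrow[n\to\infty]{}0 .
\]
Moreover, if $q_\alpha$ is the conditional $\alpha$-quantile of $y_0-x_0'\hat\beta$ given $Y,X$, then $\one\{\|\hat b\|\le B\}(\tilde q_\alpha-q_\alpha)/\sigma\to0$ in probability for every $\alpha\in(0,1)$.
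\item\label{t:conc} If the model has light tails and $\tau_n$ is a median of $\|\hat b\|$, then
\[
\arctan\|\hat b\|-\arctan\tau_n\to0\quad\text{in probability.}
\]
\end{enumerate}
In particular, if $\|\hat b\|=O_\P(1)$, then $\|\hat b-\hat b_{(1)}\|\to0$ in probability and \eqref{eq:honest} holds.
\end{theorem}

Since all ingredients may vary with $n$, the convergence is uniform in $\beta$, $\sigma$ and $\Sigma$, and also in the penalty. By part~\ref{t:cov}, the endpoints of $PI_\alpha$ asymptotically agree with those of the infeasible interval that uses the true conditional law of the prediction error. By part~\ref{t:conc}, every subsequence has a further subsequence along which $\|\hat b\|$ converges in probability to a constant $\tau\in[0,\infty]$. So both main assumptions of \citet{SL16} are consequences of boundedness, with a limit $\tau$ that may depend on the parameter sequence. Their additional assumption on the $\ell_{2+\delta}$-norm of $\hat b$ is not needed.

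Condition~\ref{c:des}(a) is the design of \citet{SL16} and allows discrete regressors. Condition~\ref{c:des}(c) requires no independence between coordinates, and the missing dimension leaves room for an intercept. It covers, for example, isotropic log-concave vectors, by the density bound of \citet{KL25} and the norm bound of \citet{ALPT10}. Condition~\ref{c:est} holds, for every $\sigma$, for the losses $|t|^q$ with $1\le q\le2$, for the check loss at a fixed quantile level, and for the Huber loss with any threshold.

Condition~\ref{c:err} asks for a density, which \citet{SL16} did not. On the other hand, $u_0$ need not be centered or independent of $x_0$, so the linear model need not be correct. An example is $y_0=m(x_0)+\varsigma(x_0)e$, where $e$ is an independent normal or Cauchy variable, $|m(x)-\beta'x|/\sigma$ is bounded, and $\varsigma(x)/\sigma$ is bounded away from zero and infinity.

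The idea of the proof is as follows. Take $2n$ observations and fit the estimator to a subset $A$ of them. Record the signs of all $2n$ residuals, reversing those outside $A$. By convexity, this is a bijection between subsets and sign vectors. Isoperimetry on the cube then shows that any two families of subsets that are not extremely small contain members with almost the same sign vector. A quantitative form of injectivity forces these two subsets to be almost equal, so the two fits have the same residual signs at almost all held-out points. These signs determine the norm of the estimation error. We apply this comparison to fits that are constrained to a ball around $\beta$. It shows that the error cannot be reduced by a fixed amount without a large Lagrange multiplier, and this multiplier takes the place of strong convexity.

\begin{remark}
The bijection is a regression version of the unique sink property of linear complementarity problems and strictly convex programs \citep{Stickney78,Szabo01,Gaertner06}. To make it quantitative we show that few of the fitted scores are much smaller than their root mean square (Lemma~\ref{lem:gaps}). This is an analogue of the no-gaps delocalization of eigenvectors of \citet{RV16}, and its proof uses the parametrization of monotone graphs due to \citet{Minty62}. The step from \ref{t:stab} to \ref{t:cov} is a localized form of the second moment argument of \citet{SL16,SL23}.
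\end{remark}

\begin{remark}
For stable predictors and bounded error densities, \citet{ALS23} show that the jackknife and the jackknife+ are asymptotically equivalent. Theorem~\ref{thm:main}\ref{t:stab} supplies this hypothesis whenever $\|\hat b\|=O_\P(1)$.
\end{remark}

\section{Boundedness of the estimation error}\label{sec:bounded}

\subsection{Discussion of the condition}

We have $\|\hat b\|^2=\E[(x_0'\hat\beta-x_0'\beta)^2\mid Y,X]/\sigma^2$. The condition $\|\hat b\|=O_\P(1)$ therefore does not ask for consistency. It excludes only estimators whose contribution to the prediction error is of larger order than the noise.

The indicator in Theorem~\ref{thm:main}\ref{t:cov} cannot be removed. Consider least squares with $p=n-1$, $\Sigma=I_p$, $\sigma=1$, and independent standard normal $z_i$ and $u_i$, so that \ref{c:err}--\ref{c:est} hold. Let $u=(u_1,\dots,u_n)'$ and let $a$ be a unit vector with $X'a=0$. Each leave-one-out fit interpolates its $n-1$ observations, and hence $\tilde u_i=a'u/a_i$. In the decomposition $X=QT$ into an orthonormal frame and a triangular matrix, the factors are independent and $\hat b=T^{-1}Q'u$. It follows that $\hat b$ is independent of the leave-one-out residuals. Its squared norm is distributed as the ratio of independent $\chi^2_{n-1}$ and $\chi^2_2$ variables. Up to sign, $a$ is uniform on the sphere. Therefore the conditional coverage of $PI_\alpha$ converges in distribution to
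\[
2\Phi\big(|N|\chi_2/\Phi^{-1}((1+\alpha)/2)\big)-1,
\]
where $\Phi$ is the distribution function of $N\sim\mathcal N(0,1)$, and $N$ is independent of $\chi_2$. This limit has support $[0,1]$.

\subsection{Examples}

Boundedness is immediate if $R$ is infinite outside a set of the form $\{d:\|\Sigma^{1/2}(d-\beta)\|\le K\sigma\}$. In other cases a crude risk bound suffices. The next result, proved in Section~\ref{sec:proofprop}, gives two such bounds.

\begin{proposition}\label{prop:ex}
Suppose that \ref{c:err}, \ref{c:des}(a) and the bounds on $\rho$ in \ref{c:est} hold. In each of the following cases $\|\hat b\|=O_\P(1)$, and hence \eqref{eq:honest} holds.
\begin{enumerate}[label=(\roman*)]
\item $R=0$, $\limsup p/n<1$, and either $\int t^2\overline g(t)\,dt<\infty$ or $t\mapsto\rho(\sigma t)/\rho(\sigma)$ is $K$-Lipschitz.
\item $\int t^2\overline g(t)\,dt<\infty$, $\|\beta\|\le K\sigma$, the eigenvalues of $\Sigma$ lie in $[1/K,K]$, and $\hat\beta$ is the LASSO, that is, $\rho(t)=t^2$ and $R=\lambda\|\cdot\|_1$, with $\lambda\ge\sigma\sqrt n/K$. If $\liminf p/n>1$, then any $\lambda=\lambda_n>0$ is allowed, and so is basis pursuit, that is, \eqref{eq:int} with $R=\|\cdot\|_1$.
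\end{enumerate}
\end{proposition}

Case (i) concerns the unpenalized $M$-estimators that were the leading example of \citet{SL16}. It includes least absolute deviations and quantile regression with Cauchy errors, for all $\beta$, $\sigma$ and $\Sigma$. In case (ii) no sparsity is assumed, and the estimator is in general inconsistent.

\section{Concluding remarks}\label{sec:conclusion}

For the models considered here, the validity of the leave-one-out interval of a convex estimator no longer requires a separate analysis of each loss and penalty. It suffices to know that the estimation error is of the order of the noise.

Several questions remain open. We give no rate of convergence, and the covering argument behind Lemma~\ref{lem:gaps} is too wasteful to yield a good one. The penalty is non-random. A data-driven choice from a bounded number of penalties is covered by a union bound, but tuning over a continuum is not. For non-Gaussian designs we need $p=O(n)$. Finally, positivity of the error density is used to recover $\|\hat b\|$ from residual signs, and we do not know how far it can be relaxed.

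\appendix
\section{Proofs of main results}

We write $[m]=\{1,\dots,m\}$ and $u=(u_1,\dots,u_n)'$. For an index set $J$, the vector $w_J$ agrees with $w$ on $J$ and vanishes elsewhere; we also identify it with an element of $\R^J$. In cases (a) and (b) of \ref{c:des} we write $Z=\Lambda V$ with $\Lambda=\diag(l_1,\dots,l_n)$. In these cases we may assume that $u_i$ depends on $(l_i,v_{i1},\dots,v_{ip})$ only through $z_i$, since this does not affect the law of the data. In case (a), $\|V\|\le C\sqrt n$ with probability tending to one \citep{Yin88}. Under light tails, $u_0^2$ and the $(d'z_0)^2$ with $\|d\|=1$ are uniformly integrable in all three cases, and $\|Z\|=O_\P(\sqrt n)$ in cases (a) and (c). Constants $c$ and $C$ never depend on $n$. All arguments remain valid if $n$ runs through a subsequence.

\subsection{Proof of Theorem~\ref{thm:main}}

Substitute $d=\beta+\sigma\Sigma^{-1/2}b$ and divide the objective by $\rho(\sigma)$. For \eqref{eq:int} take $\rho(t)=t^2$. After renaming loss and penalty, \eqref{eq:pen} becomes the minimization of $L_{[n]}$, where
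\[
L_A(b)=\sum_{i\in A}\rho(u_i-z_i'b)+R(b),
\]
and $\rho$ satisfies \ref{c:est} with $\sigma=\rho(\sigma)=1$. Ties are broken by a non-negative, strongly convex quadratic function $Q$. There are four steps.
\begin{enumerate}
\item Reduce \ref{t:stab} and \ref{t:conc} to differentiable objectives with a unique minimizer.
\item Under light tails, compare norm-constrained fits on different subsamples.
\item Deduce \ref{t:conc} and \ref{t:stab}, and remove the tail assumption from \ref{t:stab}.
\item Deduce \ref{t:cov} from \ref{t:stab}.
\end{enumerate}

\subsubsection{Reduction to differentiable objectives}

For $0<\mu\le1$ let $\rho_\mu(t)=\min_s\{\rho(s)+(t-s)^2/(2\mu)\}$, and define $R_\mu$ in the same way. These Moreau envelopes are convex and continuously differentiable, and they increase to $\rho$ and $R$ as $\mu\downarrow0$. Also $\min\{\rho(t/2),t^2/8\}\le\rho_\mu(t)\le\rho(t)$. For $\kappa>0$ consider
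\[
c_\mu\sum_{i=1}^n\rho_\mu(u_i-z_i'b)+R_\mu(b)+\kappa Q(b),
\]
with $c_\mu=1$ for \eqref{eq:pen} and $c_\mu=1/\mu$ for \eqref{eq:int}. As $\mu\downarrow0$, this increases to the original objective plus $\kappa Q$. If the original minimum is finite, the minimizers therefore stay bounded, and each of their limit points minimizes the limit function. So they converge to its unique minimizer. If the original minimum is also attained, that minimizer converges to $\hat b$ as $\kappa\downarrow0$.

We can thus choose non-random $\kappa_n$ and $\mu_n$ for which the new estimators differ from $\hat b$ and $\hat b_{(1)}$ by $o_\P(1)$. Dividing by $c_\mu$ and enlarging $K$, we may assume in the proofs of \ref{t:stab} and \ref{t:conc} that $R$ is finite, continuously differentiable and strongly convex, and that $\psi=\rho'$ exists and satisfies
\begin{equation}\label{eq:psi}
\sign\psi(t)=\sign t,\qquad K^{-1}\min(1,|t|)\le|\psi(t)|\le K(1+|t|).
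\end{equation}
These bounds follow from those on $\rho$ by convexity. Strong convexity serves only to give existence and uniqueness of minimizers. Its modulus enters no estimate.

\subsubsection{Constrained fits and their sign patterns}

Assume light tails. For $A\subseteq[2n]$, let $b_A$ minimize $L_A$ over $\R^p$. For $s>0$, let $b=b(A,s)$ minimize $L_A$ over the ball $\{\|b\|\le s\}$. Define residuals and scores for all $i\in[2n]$ by
\[
r_i=u_i-z_i'b,\qquad w_i=\psi(r_i)\one\{i\in A\}.
\]
There is a unique multiplier $\nu=\nu(A,s)\ge0$ with
\begin{equation}\label{eq:kkt}
\sum_iw_iz_i=\nabla R(b)+\nu b,\qquad \nu(s-\|b\|)=0 .
\end{equation}
The \emph{sign pattern} $\omega_s(A)$ has $i$-th coordinate $\sign r_i$ for $i\in A$ and $-\sign r_i$ for $i\notin A$. Quantities belonging to a second pair $(\bar A,\bar s)$ carry a bar.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
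\item\label{b:proj} $\|b\|=\min(s,\|b_A\|)$ and $\|b_A-b\|^2\le\|b_A\|^2-\|b\|^2$.
\item\label{b:mono} We have
\begin{equation}\label{eq:mono}
(\nu b-\bar\nu\bar b)'(b-\bar b)\le\sum_{i\in A\setminus\bar A}w_i\bar r_i+\sum_{i\in\bar A\setminus A}\bar w_ir_i .
\end{equation}
The left side is at least $\nu\|b-\bar b\|^2/2$ if $s=\bar s$, and at least $-\nu s\bar s$ if $s\le\bar s$.
\item\label{b:ui} For fixed $s$, almost surely no $r_i$ vanishes, and the $r_i^2$ are uniformly integrable over all $n$, $A$ and $i$.
\item\label{b:inj} For fixed $s$, almost surely $\omega_s$ is an injection from the subsets of $[2n]$ into $\{-1,1\}^{2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|b_A\|\le s$, then $b=b_A$ and $\nu=0$. Otherwise $\nu>0$, $\|b\|=s$ and $0\ge L_A(b_A)-L_A(b)\ge-\nu b'(b_A-b)$. This proves \ref{b:proj}.

By \eqref{eq:kkt} and monotonicity of $\nabla R$, the left side of \eqref{eq:mono} is at most $\sum_i(w_i-\bar w_i)(\bar r_i-r_i)$. The terms with $i\in A\cap\bar A$ are non-positive because $\psi$ is non-decreasing. Hence the left side is at most
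\begin{equation}\label{eq:mono2}
\sum_{i\in A\setminus\bar A}w_i(\bar r_i-r_i)+\sum_{i\in\bar A\setminus A}\bar w_i(r_i-\bar r_i),
\end{equation}
and \eqref{eq:mono} follows from $w_ir_i\ge0$ and $\bar w_i\bar r_i\ge0$. Let $s\le\bar s$. If $\bar\nu>0$, then $\|\bar b\|\ge\|b\|$, so $\bar\nu\bar b'(\bar b-b)\ge0$ in any case. Clearly $\nu b'(b-\bar b)\ge-\nu s\bar s$. If $s=\bar s$ and $\nu>0$, then $\|b\|\ge\|\bar b\|$, so $b'(b-\bar b)\ge\|b-\bar b\|^2/2$. This proves \ref{b:mono}.

For $i\notin A$, the vector $b$ is independent of $(z_i,u_i)$ and $\|b\|\le s$, which gives both claims of \ref{b:ui}. For $i\in A$ take $\bar A=A\setminus\{i\}$ and $\bar s=s$. If $r_i=0$, then $b$ satisfies \eqref{eq:kkt} for $\bar A$, so that $\bar r_i=0$. This has probability zero. By \eqref{eq:mono2}, $w_i(\bar r_i-r_i)\ge0$, and hence $|r_i|\le|\bar r_i|$.

Finally, if $\omega_s(A)=\omega_s(\bar A)$, then $r_i$ and $\bar r_i$ have opposite signs for all $i\in A\triangle\bar A$. Every term on the right of \eqref{eq:mono} is then negative, while the left side is non-negative. So $A=\bar A$.
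\end{proof}

The next lemma is proved in Section~\ref{sec:aux}. Note that it makes no claim about $\|w\|$ itself, which can be arbitrarily small when the fit nearly interpolates.

\begin{lemma}\label{lem:gaps}
For $s>0$ and $\delta,\gamma\in(0,1/2)$ there is $\eta>0$ such that, for non-random $A\subseteq[2n]$ with $|A|\in\{n-1,n\}$,
\[
\limsup_{n\to\infty}\P\Big(\#\big\{i\in A:|w_i|\le\eta\|w\|/\sqrt n\big\}>\delta n\Big)\le\gamma .
\]
\end{lemma}

The main step of the proof is the following comparison.

\begin{lemma}\label{lem:core}
Fix $0<s<\bar s$. Let $S,\bar S\subseteq[2n]$ be non-random sets, not necessarily distinct, with $n-1$ or $n$ elements each. Then
\[
\P\Big(\nu(S,s)\le n^{1/4}\|w(S,s)\|,\ \ \|b_{\bar S}\|\ge\bar s\Big)\xrightarrow[n\to\infty]{}0 .
\]
\end{lemma}

\begin{proof}
Put $\Delta=\bar s^2-s^2$. By uniform integrability there is $T$ such that $\E\min\{(z_0'd)^2,T^2\}\ge\|d\|^2-\Delta/8$ whenever $\|d\|\le\bar s$. Define
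\[
h_i=\frac{2|u_i|\,\one\{|u_i|\le T\}}{g(u_i|z_i)}\le h_{\max}:=\frac{2T}{\min_{|t|\le T}\underline g(t)} .
\]
We have $u_i(u_i-z_i'd)<0$ exactly if $u_i$ lies strictly between $0$ and $z_i'd$. Hence, for non-random $d$,
\begin{equation}\label{eq:signs}
\E\big[h_i\one\{u_i(u_i-z_i'd)<0\}\big]=\E\min\{(z_0'd)^2,T^2\}.
\end{equation}

Let $\delta=\min\{1/4,\Delta/(16h_{\max})\}$ and fix $\gamma\in(0,1/2)$. Call the fit on $A$, with radius $s$ or $\bar s$, \emph{good} if
\begin{enumerate}[label=(G\arabic*),leftmargin=4em]
\item\label{g1} $\#\{i\in A:|w_i|\le\eta\|w\|/\sqrt n\}\le\delta n$;
\item\label{g2} $\#\{i\notin A:|r_i|\le\eta\}\le\delta n$;
\item\label{g3} $\|r_J\|\le\eps_n\sqrt n$ for all $J\subseteq[2n]$ with $|J|\le n^{2/3}$;
\item\label{g4} $\big|n^{-1}\sum_{i\notin A}h_i\one\{u_ir_i<0\}-\|b\|^2\big|\le\Delta/4$.
\end{enumerate}
We can choose $\eta>0$ and $\eps_n\to0$ so that each of the fits $(S,s)$ and $(\bar S,\bar s)$ is good with probability at least $1-2\gamma-o(1)$. For \ref{g1} use Lemma~\ref{lem:gaps}. For \ref{g2} use Markov's inequality and $\P(|r_i|\le\eta)\le2K\eta$ for $i\notin A$. Property \ref{g3} follows from Lemma~\ref{lem:basic}\ref{b:ui}. Property \ref{g4} follows from \eqref{eq:signs} and Chebyshev's inequality, conditionally on the observations in $A$.

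Define the random families
\begin{align*}
\mathcal A&=\{A:\ |A|=|S|,\ (A,s)\text{ is good},\ \nu(A,s)\le n^{1/4}\|w(A,s)\|\},\\
\bar{\mathcal A}&=\{\bar A:\ |\bar A|=|\bar S|,\ (\bar A,\bar s)\text{ is good},\ \|b_{\bar A}\|\ge\bar s\},
\end{align*}
and their relative sizes $\pi=|\mathcal A|/\binom{2n}{|S|}$ and $\bar\pi=|\bar{\mathcal A}|/\binom{2n}{|\bar S|}$. We claim that for all sufficiently large $n$,
\begin{equation}\label{eq:claim}
\min(\pi,\bar\pi)<1/n\qquad\text{almost surely.}
\end{equation}
By exchangeability, $\P(S\in\mathcal A,\pi<1/n)=\E[\pi\one\{\pi<1/n\}]\le1/n$, and likewise for $\bar S$. So \eqref{eq:claim} gives $\P(S\in\mathcal A,\bar S\in\bar{\mathcal A})\le2/n$. The probability in the lemma is then at most $4\gamma+o(1)$, and $\gamma$ is arbitrary.

To prove \eqref{eq:claim}, fix data for which the almost sure statements of Lemma~\ref{lem:basic} hold for both radii, and suppose that $\pi,\bar\pi\ge1/n$. All $o(\cdot)$ terms below are non-random. By injectivity, $\omega_s(\mathcal A)$ and $\omega_{\bar s}(\bar{\mathcal A})$ have uniform measure at least $1/(2n(2n+1))\ge n^{-3}$ in $\{-1,1\}^{2n}$. Let $m$ be the mean Hamming distance of a uniform point from one of these sets. The bounded differences inequality gives $n^{-3}\le\exp(-m^2/n)$. The distance between the two sets is therefore at most $2\sqrt{3n\log n}\le n^{2/3}$. Hence there are $A\in\mathcal A$ and $\bar A\in\bar{\mathcal A}$ whose sign patterns agree outside a set $J$ with $|J|\le n^{2/3}$.

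For $i\in(A\triangle\bar A)\setminus J$, the residuals $r_i$ and $\bar r_i$ have opposite signs. We bound the terms of \eqref{eq:mono} with $i\in J$ by \ref{g3} and the Cauchy--Schwarz inequality, and obtain
\begin{align*}
\sum_{i\in A\setminus(\bar A\cup J)}|w_i\bar r_i|+\sum_{i\in\bar A\setminus(A\cup J)}|\bar w_ir_i|
&\le\nu s\bar s+\eps_n\sqrt n\,(\|w\|+\|\bar w\|)\\
&\le o(\sqrt n)\max(\|w\|,\|\bar w\|).
\end{align*}
Both $\|w\|$ and $\|\bar w\|$ are positive. By \ref{g1} for $A$ and \ref{g2} for $\bar A$, the first sum is at least
\[
\big(|A\setminus\bar A|-|J|-2\delta n\big)\,\eta^2\|w\|/\sqrt n .
\]
If $\|w\|\ge\|\bar w\|$, it follows that $|A\setminus\bar A|\le2\delta n+o(n)$. Otherwise the second sum gives the same bound for $|\bar A\setminus A|$. The sizes of $A$ and $\bar A$ differ by at most one, so $|A\triangle\bar A|\le4\delta n+o(n)$ in both cases.

For $i\notin A\cup\bar A\cup J$, the residuals $r_i$ and $\bar r_i$ have the same sign. The averages in \ref{g4} for the two fits thus differ by at most $h_{\max}(|A\triangle\bar A|+|J|)/n\le\Delta/4+o(1)$. Consequently $\|\bar b\|^2-\|b\|^2\le3\Delta/4+o(1)$. But $\|\bar b\|=\bar s$ and $\|b\|\le s$, so this difference is at least $\Delta$. This contradiction proves \eqref{eq:claim}.
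\end{proof}

\subsubsection{Concentration and stability}

We first continue to assume light tails. Since $\nu(S,s)=0$ if $\|b_S\|\le s$, Lemma~\ref{lem:core} gives $\P(\|b_S\|\le s,\|b_{\bar S}\|\ge\bar s)\to0$ for all $0<s<\bar s$. The same holds with $S$ and $\bar S$ interchanged. Using finite grids of radii, we conclude that
\begin{equation}\label{eq:arctan}
\arctan\|b_S\|-\arctan\|b_{\bar S}\|\to0\quad\text{in probability.}
\end{equation}
For $S=[n]$ and $\bar S=[2n]\setminus[n]$ the two terms are i.i.d. If $U$ and $\bar U$ are i.i.d.\ with median $m$, then $\P(|U-m|>\eps)\le2\P(|U-\bar U|>\eps)$. This proves \ref{t:conc}.

Now let $S=[n]$ and $\bar S=\{2,\dots,n\}$, so that $b_S=\hat b$ and $b_{\bar S}=\hat b_{(1)}$. By \eqref{eq:arctan} it suffices to bound $\|\hat b-\hat b_{(1)}\|$ on the event $\|\hat b\|\le B+1$. Fix $\delta>0$, and ignore events whose probability tends to zero. If $\|\hat b\|<2\delta$, then $\|\hat b_{(1)}\|\le3\delta$, and the distance is at most $5\delta$. The remaining values of $\|\hat b\|$ are covered by finitely many events
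\[
\{s+\delta\le\|\hat b\|<s+2\delta\},\qquad s\in\{\delta,2\delta,\dots\},\quad s\le B+1 .
\]
On such an event $\|\hat b_{(1)}\|\le s+3\delta$, by \eqref{eq:arctan}. Lemma~\ref{lem:core}, applied with both sets equal to $[n]$ and with radii $s$ and $s+\delta$, shows that the fit $(S,s)$ has $\nu>n^{1/4}\|w\|$. Now apply \eqref{eq:mono} to $b=b(S,s)$ and $\bar b=b(\bar S,s)$. This gives
\[
\|b-\bar b\|^2\le2|w_1\bar r_1|/\nu\le2n^{-1/4}|\bar r_1|=o_\P(1).
\]
By Lemma~\ref{lem:basic}\ref{b:proj}, both $\|\hat b-b\|^2$ and $\|\hat b_{(1)}-\bar b\|^2$ are at most $(s+3\delta)^2-s^2$. Hence
\[
\|\hat b-\hat b_{(1)}\|\le2\sqrt{6(B+1)\delta+9\delta^2}+o_\P(1).
\]
As $\delta$ is arbitrary, \ref{t:stab} holds under light tails.

In general we absorb a small fraction of the sample into the penalty. Fix $\gamma\in(0,1/8)$, and put $l_i=1$ in case (c). Choose $\kappa>0$ so small that $\int(1-e^{-\kappa t^2})\overline g(t)\,dt\le\gamma$ and $\P(|l_0|>1/\kappa)\le\gamma$. Then $m(z)=\int e^{-\kappa t^2}g(t|z)\,dt$ lies in $[1-\gamma,1]$. Given the data, mark the observations independently, the $i$-th with probability
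\[
(1-\gamma)\,e^{-\kappa u_i^2}\,m(z_i)^{-1}\,\one\{|l_i|\le1/\kappa\}.
\]
Each observation is marked with probability at least $1-2\gamma$. A marked observation has the original design distribution, except that $l_i$ is conditioned on $|l_i|\le1/\kappa$. Its conditional error density lies between $e^{-\kappa t^2}\underline g(t)$ and $2Ke^{-\kappa t^2}$. After rescaling $z_i$ by a constant, the marked observations therefore follow a light-tailed model satisfying \ref{c:err} and \ref{c:des}.

Condition on the marks and on the unmarked observations. The marked observations are then i.i.d., and the loss terms of the unmarked ones become part of a non-random convex penalty. We have proved \ref{t:stab} under light tails for arbitrary sequences of penalties. It therefore holds uniformly in the penalty and in the sample size between $n/2$ and $n$. With probability at least $1-2\gamma-o(1)$, the first observation is marked and at least $n/2$ observations are marked. So the probability in \ref{t:stab} is at most $2\gamma+o(1)$, and $\gamma$ is arbitrary.

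\subsubsection{Consistency of the leave-one-out distribution}

We return to the original estimator. Let $F_d$ be the distribution function of $u_0-z_0'd$, and let $\tilde F$ be the empirical distribution function of the $\tilde u_i/\sigma=u_i-z_i'\hat b_{(i)}$. Fix Lipschitz functions $\varphi,\chi:\R\to[0,1]$, where $\chi=1$ on $[0,B]$ and $\chi=0$ on $[B+1,\infty)$. Put
\[
\zeta_i(d)=\chi(\|d\|)\Big(\varphi(u_i-z_i'd)-\int\varphi\,dF_d\Big).
\]
The map $d\mapsto\int\varphi\,dF_d$ is Lipschitz, uniformly in $n$. By \ref{t:stab} and exchangeability,
\[
\E\Big|\chi(\|\hat b\|)\int\varphi\,d(\tilde F-F_{\hat b})-\frac1n\sum_{i=1}^n\zeta_i(\hat b_{(i)})\Big|\to0 .
\]
Let $b^\circ$ be computed from observations $3,\dots,n+1$. For $i=1,2$, we pass from $\hat b_{(i)}$ to $b^\circ$ by adding one observation and deleting another. Both vectors are independent of $(z_i,u_i)$. Two applications of \ref{t:stab} therefore give $\zeta_i(\hat b_{(i)})-\zeta_i(b^\circ)\to0$ in probability. Given $b^\circ$, the variables $\zeta_1(b^\circ)$ and $\zeta_2(b^\circ)$ are independent and centered. Hence $\E[\zeta_1(\hat b_{(1)})\zeta_2(\hat b_{(2)})]\to0$, and the average in the last display tends to zero in $L_2$.

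By \ref{c:err}, the $F_d$ with $\|d\|\le B$ are $K$-Lipschitz and uniformly tight. Approximating indicators of half-lines by Lipschitz functions at the points of a finite grid, we get
\[
\one\{\|\hat b\|\le B\}\sup_t|\tilde F(t)-F_{\hat b}(t)|\to0\quad\text{in probability.}
\]
Since $F_{\hat b}$ is continuous, $|F_{\hat b}(\tilde q_\alpha/\sigma)-\alpha|\le\sup_t|\tilde F(t)-F_{\hat b}(t)|$ for every $\alpha$. The conditional coverage equals $F_{\hat b}(\tilde q_{1-\alpha/2}/\sigma)-F_{\hat b}(\tilde q_{\alpha/2}/\sigma)$, so the first claim of \ref{t:cov} follows. For $\|d\|\le B$, the density of $F_d$ at $t$ is at least $\frac34\min\{\underline g(x):|x-t|\le2B\}$. Together with tightness this gives the claim on quantiles.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:ex}}\label{sec:proofprop}

We use the following result of \citet{Tikh16}. If an $N\times q$ matrix has i.i.d.\ entries with a fixed non-degenerate law and $\liminf N/q>1$, then for some $c>0$ and all large $N$ its smallest singular value exceeds $c\sqrt N$ with probability at least $1-e^{-cN}$.

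(i) A minimizer always exists because $\rho$ is coercive. We work with the standardized objective $L_{[n]}$. Apply the quoted result to all matrices obtained from $V$ by deleting $\lceil\kappa n\rceil$ rows, where $\kappa>0$ is small enough for a union bound. With probability tending to one, every unit vector $d$ then satisfies $|z_i'd|\ge c$ for at least $\kappa n$ indices. Let $J=\{i\le n:|u_i|>T\}$. The contribution of $J$ to $L_{[n]}(sd)-L_{[n]}(0)$ is at least $-\sum_i\rho(u_i)=-O_\P(n)$ under the moment condition, and at least $-Ks\|l_J\|\|V\|$ for a Lipschitz loss. Both $\E|J|$ and $\E\|l_J\|^2$ are at most $n\int_{|t|>T}\overline g$. For large $T$ we thus have $|J|\le\kappa n/2$ and $K\|l_J\|\|V\|\le\kappa cn/(4K)$ with probability as close to one as we like.

Outside $J$ we have $\rho(u_i)\le K(1+T^2)$. If $sc\ge T+1$, then at least $\kappa n/2$ indices outside $J$ satisfy $\rho(u_i-sz_i'd)\ge(sc-T)/K$. Therefore
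\[
\inf_{\|d\|=1}L_{[n]}(sd)-L_{[n]}(0)\ge\frac{\kappa c}{4K}\,sn-O_\P(n),
\]
where the last term does not depend on $s$. Whenever the right side is positive, convexity gives $\|\hat b\|<s$.

(ii) We may take $\sigma=1$, so that $\|Y\|=O_\P(\sqrt n)$. In all cases $\|X\hat\beta\|\le2\|Y\|$, and we claim that $\|\hat\beta\|_1=O_\P(\sqrt n)$. For $\lambda\ge\sqrt n/K$ this follows from $\lambda\|\hat\beta\|_1\le\|Y\|^2$. If $\liminf p/n>1$, apply the quoted result to $V'$. With probability tending to one there is then $d$ with $Xd=Y$ and $\|d\|\le C\|Y\|/\sqrt n$, and $\|\hat\beta\|_1\le\|d\|_1\le\sqrt p\,\|d\|$.

Put $G=V\Sigma^{1/2}$. Then $\|G\hat\beta\|\le K\|X\hat\beta\|$, and $\|G\|\le C\sqrt n$ with probability tending to one. For a fixed unit vector $d$, the Paley--Zygmund and Hoeffding inequalities give $\P(\|Gd\|\le2c\sqrt n)\le e^{-cn}$. For small $\kappa$, the unit vectors with at most $\lceil\kappa n\rceil$ non-zero coordinates have a $(c/C)$-net with at most $e^{cn/2}$ points. With probability tending to one, $\|Gd\|\ge c\sqrt n$ for all of these vectors. Let $J$ index the $\min(p,\lceil\kappa n\rceil)$ largest coordinates of $\hat\beta$ in absolute value. Then $\|\hat\beta_{J^c}\|\le\|\hat\beta\|_1/\sqrt{\kappa n}=O_\P(1)$ and $c\sqrt n\|\hat\beta_J\|\le\|G\hat\beta\|+\|G\|\|\hat\beta_{J^c}\|=O_\P(\sqrt n)$.\hfill\qed

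\subsection{Auxiliary results}\label{sec:aux}

It remains to prove Lemma~\ref{lem:gaps}. A \emph{chain} is a family $\mathcal E$ of non-empty closed convex sets that is totally ordered by inclusion. Let $\Gamma(\mathcal E)$ be the set of pairs $(\theta,\xi)$ such that, for some $E\in\mathcal E$, the point $\theta$ belongs to $E$ and maximizes $x\mapsto\xi'x$ over $E$.

\begin{lemma}\label{lem:cover}
Let $\mathcal E$ be a chain in $\R^q$, where $q\le Mn$, and let $0<\eta<1$. The pairs in $\Gamma(\mathcal E)$ with $\|\theta\|,\|\xi\|\le M\sqrt n$ can be partitioned into at most $C^n\eta^{-q-2}$ classes, within each of which both components vary by at most $5\eta\sqrt n$. The constant $C$ depends only on $M$.
\end{lemma}

\begin{proof}
For each pair fix a corresponding set $E$. Then $\theta=\Pi_E(\theta+\xi)$, where $\Pi_E$ is the metric projection. Take an $\eta\sqrt n$-net of the ball of radius $2M\sqrt n$ with at most $(1+4M/\eta)^q$ points. Classify the pairs by a nearest net point $m$ to $\theta+\xi$ and by the integer part of $\dist(m,E)^2/(\eta^2n)$. This integer is at most $(M+1)^2/\eta^2$. If two pairs in one class have sets $E\subseteq\bar E$, then
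\[
\|\Pi_Em-\Pi_{\bar E}m\|^2\le\dist(m,E)^2-\dist(m,\bar E)^2\le\eta^2n .
\]
Projections are $1$-Lipschitz, so $\|\theta-\bar\theta\|\le3\eta\sqrt n$ and $\|\xi-\bar\xi\|\le5\eta\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:vol}
For $M\ge1$ there are $C$ and $\eta_0>0$, depending only on $M$ and $K$, such that the following holds for $q\le Mn$, $0<\eta\le\eta_0$ and $0<\delta<1/2$. Let $W$ be a random $n\times q$ matrix, and let $u$ have a conditional density given $W$ that is bounded by $K^n$. Let $\mathcal E$ be a non-random chain in $\R^q$, and let $\mathcal S$ be a non-random subset of $\{a\in\R^n:\|a\|^2=n\}$ with
\begin{equation}\label{eq:sb}
\P(\|W'a-\xi\|\le t\sqrt n)\le M^nt^{q-1}\qquad\text{for all }a\in\mathcal S,\ \xi\in\R^q,\ t\in[\eta,1].
\end{equation}
Then, outside an event of probability at most $C^n\eta^{\delta n-5}$, either $\|W\|>M$ or there are no $\theta\in\R^q$ and $r\in\R^n\setminus\{0\}$ of norm at most $M\sqrt n$ such that, with $a=\sqrt n\,\psi(r)/\|\psi(r)\|$,
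\[
u=W\theta+r,\qquad a\in\mathcal S,\qquad(\theta,W'a)\in\Gamma(\mathcal E),\qquad\#\{i:|a_i|\le\eta\}\ge\delta n .
\]
Here $\psi$ satisfies \eqref{eq:psi} and is applied coordinatewise.
\end{lemma}

\begin{proof}
Fix $J\subseteq[n]$ with $|J|=\lceil\delta n\rceil$. Consider all pairs $(r,a)$ with $0<\|r\|\le M\sqrt n$, $a=\sqrt n\,\psi(r)/\|\psi(r)\|\in\mathcal S$ and $|a_i|\le\eta$ on $J$. By \eqref{eq:psi}, $|\psi(r_i)|\le K(1+M)\eta$ on $J$. For small $\eta_0$ this forces $|r_i|\le K^2(1+M)\eta$ on $J$. Moreover, $(r_{J^c},a_{J^c})$ belongs to $\Gamma(\mathcal E_J)$, where $\mathcal E_J$ is the chain of non-empty sublevel sets of $x\mapsto\sum_{i\notin J}\rho(x_i)$. By Lemma~\ref{lem:cover} and a union over $J$, all relevant pairs $(r,a)$ fall into at most $C^n\eta^{-(1-\delta)n-2}$ classes of diameter at most $C\eta\sqrt n$. Likewise, the possible values of $(\theta,W'a)$ fall into at most $C^n\eta^{-q-2}$ such classes. All classes are non-random. Choose one member of each.

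If $\|W\|\le M$ and $(\theta,r)$ is as in the statement, then the members $(r_0,a_0)$ and $(\theta_0,\xi_0)$ chosen from the corresponding classes satisfy
\[
\|W'a_0-\xi_0\|\le C\eta\sqrt n,\qquad\|u-W\theta_0-r_0\|\le C\eta\sqrt n .
\]
For fixed members, the first event has probability at most $C^n\eta^{q-1}$ by \eqref{eq:sb}. Given $W$, the second has probability at most $C^n\eta^n$, because a ball of radius $t\sqrt n$ in $\R^n$ has volume at most $(\sqrt{2\pi e}\,t)^n$. In the union bound the exponent of $\eta$ is
\[
-(1-\delta)n-2-(q+2)+(q-1)+n=\delta n-5 .\qedhere
\]
\end{proof}

From now on we are in the setting of Lemma~\ref{lem:gaps} with $A=[n]$, and we regard $r$ and $w$ as vectors in $\R^n$. Put
\[
D_t=\{d\in\R^p:\|d\|\le s,\ R(d)\le t\}.
\]
The non-empty $D_t$ form a chain of compact sets, and \eqref{eq:kkt} shows that
\begin{equation}\label{eq:normal}
w'Zd\le w'Zb\qquad\text{for all }d\in D_{R(b)} .
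\end{equation}
For discrete regressors, \eqref{eq:sb} fails if $a$ is concentrated on few coordinates. The next lemma excludes such score vectors. Treating nearly sparse vectors separately is a device from random matrix theory \citep[cf.][]{RV08}.

\begin{lemma}\label{lem:sparse}
In case \ref{c:des}(a), for every $\gamma>0$ there is $\eta_1\in(0,1/2]$ such that, for every fixed $k$,
\[
\limsup_{n\to\infty}\P\big(\|w_{H^c}\|\le\eta_1\|w\|\text{ for some }H\subseteq[n]\text{ with }|H|\le k\big)\le\gamma .
\]
\end{lemma}

\begin{proof}
Let $e_i$ be the sign of $u_i$ minus its conditional median given $z_i$. Then $e=(e_1,\dots,e_n)'$ is a Rademacher vector independent of $(\Lambda,V)$. Since the error density is at most $K$, we have $\E[e_iu_i]\ge1/(4K)$. By Lemma~\ref{lem:basic}\ref{b:ui} and Chebyshev's inequality, there are $M$ and $\eps_n\to0$ such that
\[
\max(\|Z\|,\|r\|)\le M\sqrt n,\qquad\max_i(|u_i|+|r_i|)\le\eps_n\sqrt n,\qquad e'u\ge n/(5K)
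\]
hold together with probability at least $1-\gamma/2$ for large $n$. Let $\Omega_n$ be the intersection of this event with the one in the lemma. Suppose that $\P(\Omega_n)>\gamma/2$ along a subsequence. Let $t_n$ be a conditional median of $R(b)$ given $\Omega_n$, and put $f(\xi)=\max\{\xi'd:d\in D_{t_n}\}$. This function is non-random, convex, positively homogeneous and $s$-Lipschitz. We derive incompatible lower and upper bounds for it. The constants $c_1,c_2>0$ below depend on $\gamma$, $s$ and the model, but not on $\eta_1$ or $k$.

\emph{A lower bound in expectation.} On $\Omega_n$ we have $\|w\|\le2\|w_H\|=o(\sqrt n)$, and \eqref{eq:psi} gives $\sum_i|r_i|\le K\|w\|(\sqrt n+\|r\|)=o(n)$. Hence $e'Zb=e'u-e'r\ge n/(6K)$. With $\xi=Z'e/\sqrt n$, it follows that $f(\xi)\ge\sqrt n/(6K)$ on $\Omega_n\cap\{R(b)\le t_n\}$, an event of probability at least $\gamma/4$. Also $f(\xi)\ge\xi'd$ and $\E|\xi'd|\le s$ for any fixed $d\in D_{t_n}$. Thus
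\[
\E f(\xi)\ge\gamma\sqrt n/(24K)-s .
\]
Given $(\Lambda,e)$, the coordinates of $\xi$ are i.i.d.\ and centered, with bounded fourth moment. Truncating them at level $T$ and centering changes $\xi$ by at most $C\sqrt p/T$ in expected norm. A centered variable with values in $[-2T,2T]$ is dominated in the convex order by $2T$ times a random sign. So $\E f(\xi)\le2T\,\E f(\epsilon)+Cs\sqrt p/T$ for a Rademacher vector $\epsilon\in\R^p$. Choosing $T$ large gives $\E f(\epsilon)\ge c_1\sqrt n$ for large $n$.

Now let $\xi=Z'a$ for a fixed unit vector $a$, and condition on $\Lambda$. The $\xi_j$ are i.i.d.\ and centered, with variance at least $K^{-2}$ and bounded fourth moment. By H\"older's inequality $\E|\xi_j|\ge c$. Let $m$ be a median of $\xi_j$, and let $\epsilon_j$ be the sign of $\xi_j-m$, with ties randomized so that $\epsilon_j$ is symmetric. Then $\E[\xi_j\mid\epsilon_j]=\epsilon_j\E|\xi_j-m|$ and $\E|\xi_j-m|\ge c/2$. Jensen's inequality yields
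\begin{equation}\label{eq:mean}
\E[f(Z'a)\mid\Lambda]\ge c_2\sqrt n\qquad\text{for all unit vectors }a .
\end{equation}

\emph{A uniform lower bound.} Write $V=V^\flat+V^\sharp$, where the entries of $V^\flat$ are those of $V$ truncated at a new level $T$ and centered. Put $\mu_T=\E(v^\sharp_{11})^4$, which tends to zero as $T\to\infty$. For $\kappa>0$ and large $T$, Chebyshev's inequality and a union bound show that all rows of $V^\sharp$ have norm at most $\kappa\sqrt n$, except with probability $4K\mu_T/\kappa^4\le\gamma/8$. Choose $\kappa$ small, depending on $k$. Outside this exceptional event, replacing $V$ by $V^\flat$ then changes $f(Z'a)$ by at most $c_2\sqrt n/8$, for all unit vectors $a$ with at most $k$ non-zero coordinates. For large $T$ it also changes the expectation in \eqref{eq:mean} by at most $c_2\sqrt n/8$.

A convex $1$-Lipschitz function of independent variables bounded by $L$ deviates from its mean by more than $t$ with probability at most $C\exp(-ct^2/L^2)$ \citep{Talagrand95}. For a fixed $a$ of the above kind, $f((V^\flat)'\Lambda a)$ therefore falls more than $c_2\sqrt n/8$ below its conditional mean only with exponentially small probability. These vectors $a$ have a $1/n$-net of polynomial size, and the function is $O(\sqrt n)$-Lipschitz in $a$ on each $k$-dimensional coordinate subspace. Hence, with probability at least $1-\gamma/8-o(1)$,
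\begin{equation}\label{eq:lower}
f(Z'a)\ge c_2\sqrt n/2\quad\text{for all unit $a$ with at most $k$ non-zero coordinates.}
\end{equation}

\emph{An upper bound.} On $\Omega_n\cap\{R(b)\ge t_n\}$, which has probability at least $\gamma/4$, \eqref{eq:normal} and $Zb=u-r$ give
\[
f(Z'w)\le w'Zb\le(\sqrt k\,\eps_n+Ms\eta_1)\sqrt n\,\|w\| .
\]
Also $f(Z'w_H)\le f(Z'w)+Ms\eta_1\sqrt n\,\|w\|$. So $a=w_H/\|w_H\|$ satisfies $f(Z'a)\le(4Ms\eta_1+o(1))\sqrt n$. For $\eta_1=\min\{1/2,c_2/(10Ms)\}$ this contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
It suffices to treat $A=[n]$, because the case $|A|=n-1$ follows by using $n-1$ as sample size. Both $\|u\|$ and $\|r\|$ are $O_\P(\sqrt n)$. In each case of \ref{c:des} we apply Lemma~\ref{lem:vol} to $a=\sqrt n\,w/\|w\|$. We first choose $M$ so large that its norm bounds fail with probability at most $\gamma/2$ and that \eqref{eq:sb} holds. This $M$ will not depend on $\eta$. We then choose $\eta\le\eta_0$ with $C\eta^\delta<1$, so that $C^n\eta^{\delta n-5}\to0$.

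\emph{Case (c).} Take $q=p$, $W=Z/\sqrt n$, $\theta=\sqrt n\,b$ and the chain of non-empty sets $\sqrt nD_t$. Let $\mathcal S$ be the whole sphere. By \eqref{eq:normal}, $(\theta,W'a)\in\Gamma(\mathcal E)$. For independent random vectors in $\R^m$ whose densities have suprema $M_i$, the supremum $M_0$ of the density of their sum satisfies $M_0^{-2/m}\ge e^{-1}\sum_iM_i^{-2/m}$ \citep[Theorem~1]{BC14}. The projection of $W'a=\sum_ia_iz_i/\sqrt n$ onto the subspace in \ref{c:des}(c), of dimension $m\in\{p-1,p\}$, thus has density at most $e^{m/2}K^p$. A ball of radius $t\sqrt n$ in $\R^m$ has volume at most $(2\pi en/m)^{m/2}t^m\le C^nt^m$. This gives \eqref{eq:sb}, which is trivial if $m=0$.

\emph{Case (b).} Let $O$ be a Haar distributed orthogonal $n\times n$ matrix, independent of everything else, and put $V^*=O'V$. Then $O$, $V^*$ and $\Lambda$ are independent. Condition on $(\Lambda,V^*)$, and take $q=n$, $W=\Lambda O$, $\theta=V^*b$ and the chain of non-empty sets $V^*D_t$. Again let $\mathcal S$ be the whole sphere. We have $W\theta=Zb$, $\|W\|\le\max_i|l_i|$ and $\|\theta\|\le K\|u-r\|$. By \eqref{eq:normal}, $(\theta,W'a)\in\Gamma(\mathcal E)$. For fixed $a$, the vector $W'a$ is uniform on a sphere of radius at least $\sqrt n/K$. The part of this sphere inside a ball of radius $t\sqrt n$ has area at most that of the boundary of the ball. So the probability in \eqref{eq:sb} is at most $(Kt)^{n-1}$.

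\emph{Case (a).} Condition on $\Lambda$, and take $q$, $W$, $\theta$ and $\mathcal E$ as in case (c). Let $\eta_1$ be given by Lemma~\ref{lem:sparse} for $\gamma/2$, and put
\[
\mathcal S=\Big\{a:\ \|a\|^2=n,\ \sum_ia_i^2\one\{|a_i|\le\eta\sqrt n\}\ge\eta_1^2n\Big\}.
\]
At most $\eta^{-2}$ coordinates of $a$ exceed $\eta\sqrt n$ in absolute value. By Lemma~\ref{lem:sparse}, the normalized score vector therefore lies outside $\mathcal S$ with probability at most $\gamma/2+o(1)$, whatever the value of $\eta$.

For fixed $a\in\mathcal S$, the coordinates $(W'a)_j=\sum_il_ia_iv_{ij}/\sqrt n$ are independent. Condition on the terms with $|a_i|>\eta\sqrt n$ and apply the Berry--Esseen theorem to the others. This gives $\P(|(W'a)_j-\xi_j|\le t)\le Ct/\eta_1$ for all $t\ge\eta$, and hence $\E\exp\{-((W'a)_j-\xi_j)^2/t^2\}\le Ct/\eta_1$. By Markov's inequality,
\[
\P(\|W'a-\xi\|\le t\sqrt n)\le e^n(Ct/\eta_1)^p .
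\]
This is \eqref{eq:sb}, with a constant $M$ that depends on $\eta_1$ but not on $\eta$.
\end{proof}

\end{document}
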